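\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\title[A direct proof of the Haar decompression theorems]{Haar decompression and amenability of Ellis flows\\ without structure theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B02, Secondary 37A15, 54H15}
\keywords{Tame flows, Ellis group, circle operation, amenability, ergodic measures}

\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Erg}{Erg}
\newcommand{\CM}{\mathcal M}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\hK}{\mathfrak h_K}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
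\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{clm*}{Claim}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Hoffmann and Krupi\'nski proved that the Ellis flow of a tame flow is amenable exactly when the flow is hereditarily amenable, and they described the ergodic measures of tame flows through the Haar measures of Ellis groups. Their arguments depend on Glasner's structure theorem, on the regularity theorem of Fuhrmann, Glasner, J\"ager and Oertel, and on a theorem of Basso and Zucker obtained by forcing.

We give a short proof of these results, in full generality, which needs none of the three and makes no reduction to metrizable flows. Tameness is used in one elementary lemma about Ellis's circle operation. The same lemma gives a direct proof that the Ellis group of a tame flow is Hausdorff.
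\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Haar decompression and the guiding observation}
Let a discrete group $G$ act by homeomorphisms on a compact Hausdorff space $X$, and let $E=E(X,G)$ be the enveloping semigroup of this flow. Fix a minimal left ideal $\CM$ of $E$ and an idempotent $u\in\CM$, and let $K=u\CM$ be the Ellis group with its $\tau$-topology. If the flow is tame, then $K$ is a compact Hausdorff group. Hoffmann and Krupi\'nski \cite{HK1} showed that its Haar measure $\hK$ then defines a regular probability measure $\mu_K$ on $E$, the \emph{Haar decompression}, by
\begin{equation}\label{eq:decompression}
\int_E F\,d\mu_K=\int_K F(k)\,d\hK(k)\qquad(F\in C(E)).
\end{equation}
They also showed that these measures account for all ergodic measures on $E$ and on tame ambits.

The purpose of this paper is to derive their theorems from one observation. Tameness says that, for each $p\in E$, every nonempty set has a nonempty relatively open part $U$ whose image $pU$ is small. We observe that, for an ultrafilter $\bp$ on $G$, one can even make the larger set
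$$\bp\circ U=\lim_{g\to\bp}g\overline U$$
small (Lemma~\ref{lem:small}). The $\tau$-topology is defined by such limits of sets, so the stronger statement applies to it directly. We use it three times: to pass to the limit under an integral, to separate points of $K$, and to show that ergodic measures have minimal supports.

\subsection*{Main results}
A flow is \emph{amenable} if it has an invariant probability measure, and \emph{hereditarily amenable} if all its subflows have one. We write $\Erg_G(X)$ for the set of ergodic measures. The four theorems below are the main results of \cite{HK1}. No countability or metrizability is assumed.

\begin{theorem*}[Theorem~\ref{thm:powers} and Corollary~\ref{cor:amenability}]
The flow $E$ is amenable if and only if $X^n$ is hereditarily amenable for all $n\geqslant1$. For tame $X$, this happens if and only if $X$ is hereditarily amenable.
\end{theorem*}

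For the tame part we show directly that $\mu_K$ is invariant. Hereditary amenability forces $u$ to fix each translate $g\mu_K$, and then $g\mu_K=(ugu)\mu_K=\mu_K$.

\begin{theorem*}[Theorems~\ref{thm:hausdorff} and~\ref{thm:invariance}, Proposition~\ref{prop:decompression}]
Let $X$ be tame. Then $K$ is a compact Hausdorff group and \eqref{eq:decompression} defines a measure $\mu_K$. This measure is invariant if and only if $\CM$ is amenable. In that case it is the only invariant probability measure on $\CM$, it is ergodic, and $\supp(\mu_K)=\CM=\overline K$. Every ergodic measure on $E$ arises in this way.
\end{theorem*}

\begin{theorem*}[Corollaries~\ref{cor:unique} and~\ref{cor:bijection}, Proposition~\ref{prop:support}]
A minimal tame flow has at most one invariant probability measure. For tame $X$, the map $\mu\mapsto\supp(\mu)$ is a bijection from $\Erg_G(X)$ onto the set of amenable minimal subflows of $X$.
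\end{theorem*}

\begin{theorem*}[Corollaries~\ref{cor:transfer} and~\ref{cor:realization}]
Let $X$ be tame, let $x_0\in X$ have dense orbit, and put $\ev_{x_0}(p):=px_0$. Each ergodic measure on $X$ equals $(\ev_{x_0})_*\mu_K$ for some Ellis group $K$. If $X$ is hereditarily amenable, then $(\ev_{x_0})_*\mu_K$ is ergodic for every $K$.
\end{theorem*}

All the uniqueness assertions come from Theorem~\ref{thm:unique}, which does not assume amenability: on a minimal tame flow, a measure fixed by $K$ must be an evaluation of $\mu_K$.

\subsection*{Earlier work}
The Hausdorff property of $K$ is the abstract form of the revised Newelski conjecture of Krupi\'nski and Pillay \cite{KP}. Chernikov, Gannon and Krupi\'nski \cite{CGK} deduced the metrizable case from Glasner's structure theorem \cite{Gla18}. Basso and Zucker \cite[Theorem~11.7]{BZ} removed metrizability by forcing and absoluteness. Both \cite{HK1} and its sequel \cite{HK2} take this result as an input, and we know of no earlier direct proof. The proofs in \cite{HK1} further use the regularity theorem of \cite{FGJO}, the barycentric formula for fragmented affine functions \cite{LMNS}, and three reductions to countable groups acting on metrizable factors.

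Here we quote only the basic theory of Ellis semigroups (Fact~\ref{fact:ellis}) and textbook measure theory. Several of the ideas are borrowed, however.
\begin{itemize}
\item Lemma~\ref{lem:small} is an ultrafilter version of the eventual fragmentability of Glasner and Megrelishvili \cite{GM14}. Its proof is the usual construction of an independent sequence, as in \cite{Ros,BFT,Tal}.
\item Lemma~\ref{lem:L1} is known in substance from \cite{BFT,Tal}. For the resulting action on measures, see \cite{Koh,Gla06,GM13} and \cite[Lemma~4.3]{HK1}.
\item Glasner \cite[Section~3]{Gla06} used a minimal set for the right action of $K$ to study metrizable enveloping semigroups. We do the same in Theorem~\ref{thm:hausdorff}. Proposition~\ref{prop:support} is related to his treatment of $M$-sets in \cite[Section~2]{Gla06}.
\item Lemma~\ref{lem:zeta} is a case of \cite[Lemma~3.1]{KPR}. The idea of comparing an invariant measure with $\hK$ through $m\mapsto um$ comes from \cite[Theorem~5.9]{HK1}. The proof of the finite-power criterion and the deductions of the corollaries also follow \cite{HK1}.
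\end{itemize}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} sets up the notation and the circle operation. Section~\ref{sec:haar} contains the main lemma, the Hausdorff property and the construction of $\mu_K$. Section~\ref{sec:unique} treats unique ergodicity and supports, Section~\ref{sec:invariance} treats amenability of $E$ and $\CM$, and Section~\ref{sec:transfer} deduces transfer and realization.

\section{Preliminaries}\label{sec:prelim}
``Compact'' includes Hausdorff, and subflows are nonempty and closed. Functions are real-valued; the complex case of \eqref{eq:decompression} follows by linearity.

\subsection{Flows and measures}
For a compact space $Z$, let $\Prob(Z)$ be the weak-$*$ compact set of regular Borel probability measures. A measure on a closed subset is also regarded as a measure on $Z$. The term \emph{$\nu$-measurable} refers to the completion of $\nu$.

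For a flow $Z$, the invariant measures form the set $\Prob_G(Z)$, and $\Erg_G(Z)$ consists of its extreme points. An ergodic measure gives each invariant Borel set measure $0$ or $1$. Otherwise its normalized restrictions to that set and to the complement would decompose it.

\begin{fact}\label{fact:measure}
Let $Z,Z'$ be compact, $\nu\in\Prob(Z)$, $\nu'\in\Prob(Z')$, and let $\pi:Z\to Z'$ be continuous.
\begin{enumerate}[(1)]
\item If $\pi$ is onto, then so is $\pi_*:\Prob(Z)\to\Prob(Z')$.
\item A bounded function $\varphi$ on $Z'$ is $\pi_*\nu$-measurable if and only if $\varphi\circ\pi$ is $\nu$-measurable, and then the two integrals agree.
\item The two iterated integrals of a bounded Borel function on $Z\times Z'$ with respect to $\nu$ and $\nu'$ exist and are equal.
\end{enumerate}
\end{fact}

\begin{proof}
(1) The image of $\pi_*$ is compact, convex, and contains the Dirac measures.

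(2) For the less obvious direction, let $\pi^{-1}[B]$ be $\nu$-measurable. Choose $\sigma$-compact subsets of $\pi^{-1}[B]$ and of its complement whose union has full measure. Their images are $\sigma$-compact subsets of $B$ and $Z'\setminus B$ whose union has full $\pi_*\nu$-measure. So $B$ is $\pi_*\nu$-measurable.

(3) This is Fubini's theorem for Radon products \cite[Section~7.4]{Fol}.
\end{proof}

\subsection{Ellis semigroups and tameness}
Fix a flow $X$. The semigroup $E$ is the closure of the image of $G$ in $X^X$, and its right translations $p\mapsto pq$ are continuous. We fix an arbitrary minimal left ideal $\CM$ and an arbitrary idempotent $u\in\CM$, and put $K:=u\CM$.

\emph{From now on, $Z$ denotes a subflow of some power $X^I$ with the diagonal action.} The semigroup $E$ acts on $Z$ coordinatewise. For $z\in Z$, the evaluation $\ev_z:E\to Z$, $p\mapsto pz$, is a continuous $G$-map. The main examples are $X$, $E$ and $\CM$; on the last two, $E$ acts by left multiplication.

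For $A\subseteq K$, the set $\cl_\tau(A)$ consists of those $k\in K$ that are limits in $E$ of nets $g_ia_i$, where $a_i\in A$, $g_i\in G$ and $g_i\to u$. For subsets of $E$, a bar always denotes closure in $E$.

\begin{fact}[{\cite{Gla76}, \cite[Appendix~A]{Rze}, \cite{Ell}}]\label{fact:ellis}
The following hold for every flow.
\begin{enumerate}[(1)]
\item The minimal left ideals of $E$ are its minimal subflows. We have $mu=m$ for all $m\in\CM$, and $K$ is a group with identity $u$. For $z\in Z$, the subflow $\CM z$ is minimal.
\item The operator $\cl_\tau$ defines a quasi-compact $T_1$ topology on $K$, the $\tau$-topology, for which multiplication is separately continuous.
\item A group with a compact Hausdorff topology and separately continuous multiplication is a topological group.
\end{enumerate}
\end{fact}

Let $W$ be an open neighbourhood of the diagonal of $Z\times Z$. A set $B\subseteq Z$ is \emph{$W$-small} if $B\times B\subseteq W$. A map $p:Z\to Z$ is \emph{fragmented} if, for all such $W$, each nonempty $C\subseteq Z$ has a nonempty relatively open subset $U$ with $pU$ being $W$-small. As in \cite{HK1}, the flow $X$ is \emph{tame} if all $p\in E$ are fragmented on $X$. Then all $p\in E$ are fragmented on every $Z$. Indeed, a basic entourage of $X^I$ involves finitely many coordinates, and we can shrink $C$ one coordinate at a time.

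\subsection{Ultrafilters and the circle operation}
Let $\beta G$ be the semigroup of ultrafilters on $G$, where $S\in\bp\bq$ means $\{g:g^{-1}S\in\bq\}\in\bp$. Let $\Phi:\beta G\to E$ be the canonical continuous epimorphism. We put $\bp z:=\Phi(\bp)z=\lim_{g\to\bp}gz$, and for $A\subseteq Z$,
$$\bp\circ A:=\bigcap_{S\in\bp}\overline{SA}.$$
This operation is monotone in $A$ and has the following standard properties.
\begin{enumerate}[(C1)]
\item $\bp A\subseteq\bp\circ A=\bp\circ\overline A$.
\item $\bp\circ(\bq\circ A)\subseteq(\bp\bq)\circ A$.
\item Let $V$ be open. If $\bp\circ A$ meets $V$, then $gA$ meets $V$ for $\bp$-almost all $g$. If $\bp\circ A\subseteq V$, then $gA\subseteq V$ for $\bp$-almost all $g$.
\item $z\in\bp\circ A$ if and only if $g_ia_i\to z$ for some nets $a_i\in A$ and $g_i\to\bp$.
\end{enumerate}
For (C2), note that $g^{-1}S\in\bq$ implies $g(\bq\circ A)\subseteq\overline{SA}$. The second half of (C3) uses compactness. The rest is immediate from the definition.

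The left ideal $\Phi^{-1}[\CM]$ contains a minimal left ideal $\mathbf M$ of $\beta G$, and $\Phi[\mathbf M]=\CM$. The nonempty closed subsemigroup $\mathbf M\cap\Phi^{-1}(u)$ contains an idempotent. We fix one and call it $\bu$. The next lemma says that this single ultrafilter is enough for our purposes.

\begin{lemma}\label{lem:return}
\begin{enumerate}[(1)]
\item If $A\subseteq uZ$, then every subflow of $Z$ which meets $\overline{GA}$ also meets $\bu\circ A$.
\item If $A\subseteq K$, then $\cl_\tau(A)=K\cap(\bu\circ A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $A=uA\subseteq\bu\circ A$. Given $\bp\in\beta G$, minimality of $\mathbf M$ provides $\bq$ with $\bq\bp\bu=\bu$. By (C1) and (C2),
\begin{equation}\label{eq:return}
\bq(\bp\circ A)\subseteq\bq\circ\bigl(\bp\circ(\bu\circ A)\bigr)\subseteq\bu\circ A.
\end{equation}

(1) Let $z\in\overline{GA}$ belong to the subflow. By (C4) and passage to a subnet, $z\in\bp\circ A$ for some $\bp$. Then $\bq z$ lies both in the subflow and in $\bu\circ A$.

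(2) The inclusion $\supseteq$ follows from (C4). Let $k\in\cl_\tau(A)$. Passing to a subnet, we get $k\in\bp\circ A$ for some $\bp$ with $\Phi(\bp)=u$. Applying $\Phi$ to $\bq\bp\bu=\bu$ gives $\Phi(\bq)u=u$. Hence $\bq k=\Phi(\bq)uk=k$, and $k\in\bu\circ A$ by \eqref{eq:return}.
\end{proof}

\section{Construction of the Haar decompression}\label{sec:haar}
We first prove the main lemma and apply it to integration. We then show that $K$ is Hausdorff and construct $\mu_K$. In this section and the next, $X$ is tame.

\subsection{Small sets and integration}

\begin{lemma}\label{lem:small}
Let $\bp\in\beta G$, let $\emptyset\neq C\subseteq Z$, and let $W$ be an open neighbourhood of the diagonal of $Z\times Z$. Then $\bp\circ U$ is $W$-small for some nonempty relatively open $U\subseteq C$.
\end{lemma}

\begin{proof}
The compact set $(Z\times Z)\setminus W$ is covered by finitely many boxes $V_0\times V_1$, where $V_0$ and $V_1$ are open and have disjoint closures. Since we can shrink $C$ once for each box, it suffices to prove the following.

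\begin{clm*}
For some nonempty relatively open $U\subseteq C$, the set $\bp\circ U$ misses $V_0$ or misses $V_1$.
\end{clm*}

Suppose not. By (C3), given finitely many nonempty relatively open subsets of $C$, there is one $g\in G$ which maps each of them to a set meeting both $V_0$ and $V_1$. So we can choose $g_0,g_1,\ldots$ recursively with
$$C\cap\bigcap_{n<N}g_n^{-1}V_{\sigma(n)}\neq\emptyset\qquad\text{for all }N<\omega\text{ and }\sigma\in2^N.$$
Put $D:=\bigcap_n g_n^{-1}\bigl[\overline{V_0}\cup\overline{V_1}\bigr]$, and define $\theta:D\to2^\omega$ by $g_nz\in\overline{V_{\theta(z)(n)}}$. This map is continuous, and it is onto by compactness. By Zorn's lemma and compactness, there is a minimal closed $D'\subseteq D$ with $\theta[D']=2^\omega$.

Let $q\in E$ be a cluster point of $(g_n)$, and let $O\subseteq D'$ be nonempty and relatively open. Then $\theta[O]$ contains the nonempty open set $2^\omega\setminus\theta[D'\setminus O]$. So it contains a sequence which is eventually $0$ and one which is eventually $1$. Therefore $qO$ meets both $\overline{V_0}$ and $\overline{V_1}$. As $O$ was arbitrary, $q$ is not fragmented, contrary to tameness.
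\end{proof}

For $f\in C(Z)$ and $p$ in $E$ or in $\beta G$, write $f_p(z):=f(pz)$.

\begin{lemma}\label{lem:L1}
Let $\nu\in\Prob(Z)$ and $f\in C(Z)$. Then each $f_p$ is $\nu$-measurable, and the map $E\to L^1(\nu)$, $p\mapsto f_p$, is norm continuous.
\end{lemma}

\begin{proof}
Fix $\bp\in\beta G$ and $\varepsilon>0$. Call a Borel set $A$ \emph{good} if $\nu(A)>0$ and, for some constant $c$, we have $|f-c|<\varepsilon$ on $\bp\circ A$. Every Borel set of positive measure has a good subset. To see this, take a compact subset of positive measure and let $C$ be the support of the restriction of $\nu$ to it. All nonempty relatively open subsets of $C$ have positive measure, and one of them is good by Lemma~\ref{lem:small}.

Thus a maximal disjoint family $(A_n)$ of good sets is countable and covers almost all of $Z$. Let $c_n$ be the corresponding constants. By (C1), $|f_\bp-c_n|<\varepsilon$ on $A_n$. So $f_\bp$ is almost everywhere within $\varepsilon$ of a Borel function. As $\varepsilon$ is arbitrary, $f_\bp$ is $\nu$-measurable.

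By (C3), for each $n$ we also have $|f_g-c_n|<\varepsilon$ on $A_n$ for $\bp$-almost all $g$. Using finitely many $A_n$ of total measure at least $1-\varepsilon$, we get
$$\|f_g-f_\bp\|_1\leqslant2\varepsilon+2\varepsilon\|f\|_\infty\qquad\text{for $\bp$-almost all }g.$$
Hence $f_\bp=\lim_{g\to\bp}f_g$ in $L^1(\nu)$ for every $\bp$. This makes $\bp\mapsto f_\bp$ continuous on $\beta G$: a closed ball containing $f_g$ for all $g\in S$ contains $f_\bq$ for all $\bq\ni S$. Finally, $\Phi$ is a quotient map.
\end{proof}

For $p\in E$ and $\nu\in\Prob(Z)$, we can now define $p\nu\in\Prob(Z)$ by the Riesz--Markov theorem:
$$\int f\,d(p\nu):=\int f(pz)\,d\nu(z)\qquad(f\in C(Z)).$$
Clearly $g\nu=g_*\nu$ for $g\in G$, and $\supp(p\nu)\subseteq\overline{p[\supp(\nu)]}$.

\begin{cor}\label{cor:action}
We have $(pq)\nu=p(q\nu)$ for all $p,q\in E$. If $\nu$ is invariant, then $p\nu=\nu$ for all $p\in E$.
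\end{cor}

\begin{proof}
Both identities hold for $p\in G$, and their sides are continuous in $p$ by Lemma~\ref{lem:L1}.
\end{proof}

\subsection{The Ellis group is Hausdorff}

\begin{theorem}\label{thm:hausdorff}
$(K,\tau)$ is a compact Hausdorff topological group.
\end{theorem}

\begin{proof}
By Fact~\ref{fact:ellis}, it is enough to separate $u$ from a given $h\in K\setminus\{u\}$. The group $K$ acts on $\CM$ on the right by homeomorphisms. The element $h$ fixes no point, since $mh=m$ would give $(um)h=um$ in the group $K$. Hence
$$W:=(\CM\times\CM)\setminus\{(m,mh):m\in\CM\}$$
is an open neighbourhood of the diagonal.

Let $C\subseteq\CM$ be a minimal nonempty closed set with $CK=C$. By Lemma~\ref{lem:small}, there is a nonempty relatively open $U\subseteq C$ such that $B:=\bu\circ U$ is $W$-small. This means that $B\cap Bh=\emptyset$.

By minimality and compactness, $C=Uk_1\cup\dots\cup Uk_n$ for some $k_i\in K$. Put $A:=uU\subseteq K$. Since $uC=K$, we get $K=Ak_1\cup\dots\cup Ak_n$. A nonempty space is not a finite union of nowhere dense sets, so the $\tau$-interior $O$ of $\cl_\tau(A)$ is nonempty. By Lemma~\ref{lem:return}(2), (C1) and (C2),
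$$O\subseteq\cl_\tau(A)\subseteq\bu\circ(uU)\subseteq\bu\circ(\bu\circ U)\subseteq B.$$
Thus $O\cap Oh=\emptyset$. For any $a\in O$, the sets $a^{-1}O$ and $a^{-1}Oh$ are disjoint $\tau$-neighbourhoods of $u$ and $h$.
\end{proof}

\begin{lemma}\label{lem:zeta}
The map $\zeta:\overline K\to(K,\tau)$, $\zeta(m):=um$, is a continuous surjection.
\end{lemma}

\begin{proof}
The map is the identity on $K$. By (C1) and Lemma~\ref{lem:return}(2), $\zeta[\overline A]\subseteq\cl_\tau(A)$ for all $A\subseteq K$. Let $D\subseteq K$ be $\tau$-closed, and let $N$ range over the $\tau$-closed neighbourhoods of $D$. We check that $\zeta^{-1}[D]=\bigcap_N\overline N$.

If $m\in\overline N$ for all $N$, then $\zeta(m)\in\bigcap_N N=D$, because $(K,\tau)$ is regular. If $m\in\overline K\setminus\overline N$ for some $N$, then $m\in\overline{K\setminus N}$. So $\zeta(m)$ lies in $\cl_\tau(K\setminus N)$, which is disjoint from $D$.
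\end{proof}

\subsection{The measure $\mu_K$}
Let $\hK$ be the normalized Haar measure of $(K,\tau)$.

\begin{proposition}\label{prop:decompression}
For every $F\in C(E)$, the restriction $F|_K$ is $\hK$-measurable, and \eqref{eq:decompression} defines a measure $\mu_K\in\Prob(E)$. Moreover, $\supp(\mu_K)\subseteq\overline K$ and $k\mu_K=\mu_K$ for all $k\in K$.
\end{proposition}

\begin{proof}
By Fact~\ref{fact:measure}(1), choose $\lambda\in\Prob(\overline K)$ with $\zeta_*\lambda=\hK$. The function $F|_K\circ\zeta$ is the restriction of $F_u$ to $\overline K$, so it is $\lambda$-measurable by Lemma~\ref{lem:L1}. By Fact~\ref{fact:measure}(2), $F|_K$ is $\hK$-measurable. For $k\in K$ we have $km=k\zeta(m)$, and so
$$\int F\,d(k\lambda)=\int F(k\zeta(m))\,d\lambda(m)=\int_KF(kl)\,d\hK(l)=\int_KF\,d\hK.$$
Thus all the measures $k\lambda$ coincide and satisfy \eqref{eq:decompression}. Their common value $\mu_K$ satisfies $k\mu_K=k(u\lambda)=k\lambda=\mu_K$. The assertion about the support is clear from \eqref{eq:decompression}.
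\end{proof}

\section{Uniqueness and supports of invariant measures}\label{sec:unique}
Unique ergodicity now follows by averaging over $K$. Minimality of supports is one more application of Lemma~\ref{lem:small}.

\subsection{Unique ergodicity}

\begin{theorem}\label{thm:unique}
Let $z\in Z$, and let $\nu\in\Prob(\CM z)$ satisfy $k\nu=\nu$ for all $k\in K$. Then $\nu=(\ev_z)_*\mu_K$.
\end{theorem}

\begin{proof}
Since $\nu=u\nu$, the support of $\nu$ lies in $\overline{u\CM z}=\ev_z[\overline K]$. Choose $\rho\in\Prob(\overline K)$ with $(\ev_z)_*\rho=\nu$. Let $f\in C(Z)$ and put $F:=f\circ\ev_z$. For every $k\in K$,
\begin{equation}\label{eq:average}
\int f\,d\nu=\int f(ky)\,d\nu(y)=\int_{\overline K}F(k\zeta(m))\,d\rho(m).
\end{equation}

We average this over $k$. By Proposition~\ref{prop:decompression}, there are bounded $\tau$-Borel functions $\varphi_0\leqslant F|_K\leqslant\varphi_1$ which agree $\hK$-almost everywhere. The map $(k,m)\mapsto k\zeta(m)$ is continuous from $(K,\tau)\times\overline K$ to $(K,\tau)$. So Fact~\ref{fact:measure}(3) and right invariance of $\hK$ give, for $i=0,1$,
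$$\int_K\int_{\overline K}\varphi_i(k\zeta(m))\,d\rho(m)\,d\hK(k)=\int_K\varphi_i\,d\hK=\int F\,d\mu_K.$$
By \eqref{eq:average}, the left side is at most $\int f\,d\nu$ for $i=0$, and at least $\int f\,d\nu$ for $i=1$. Hence $\int f\,d\nu=\int F\,d\mu_K$.
\end{proof}

\begin{cor}\label{cor:unique}
If $z\in Z$ and $\CM z$ is amenable, then $(\ev_z)_*\mu_K$ is its only invariant probability measure. In particular, amenable minimal subflows of $Z$ are uniquely ergodic.
\end{cor}

\begin{proof}
Invariant measures are fixed by $K$, by Corollary~\ref{cor:action}. A minimal subflow equals $\CM z$ for each of its points $z$.
\end{proof}

\subsection{Minimal supports}

\begin{proposition}\label{prop:support}
If $\mu\in\Erg_G(Z)$, then $Y:=\supp(\mu)$ is minimal.
\end{proposition}

\begin{proof}
As $u\mu=\mu$, the set $uY$ is dense in $Y$. Suppose that $L\subsetneq Y$ is a subflow, and choose a nonempty open subset $V$ of $Y$ with $\overline V\cap L=\emptyset$. Apply Lemma~\ref{lem:small} in $Y$, with $C=V$ and $W=(Y\times Y)\setminus(\overline V\times L)$. We obtain a nonempty open $U\subseteq V$ such that $\bu\circ U$ does not meet both $\overline V$ and $L$.

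Put $A:=U\cap uY$, a dense subset of $U$. Then $A=uA\subseteq\bu\circ U$, so $\bu\circ U$ meets $\overline V$. On the other hand, $GU$ is invariant and has positive measure, hence full measure. Thus $\overline{GA}=\overline{GU}=Y$. By Lemma~\ref{lem:return}(1), $\bu\circ A$ meets $L$, and so does $\bu\circ U$. This is a contradiction.
\end{proof}

\begin{cor}\label{cor:bijection}
The map $\mu\mapsto\supp(\mu)$ is a bijection from $\Erg_G(Z)$ onto the set of amenable minimal subflows of $Z$. In particular, different ergodic measures have disjoint supports.
\end{cor}

\begin{proof}
The map is well defined by Proposition~\ref{prop:support} and injective by Corollary~\ref{cor:unique}. Let $Y$ be an amenable minimal subflow and $\mu$ its unique invariant measure. By minimality, $\supp(\mu)=Y$. If $\mu$ is a proper convex combination of two invariant measures on $Z$, then both are concentrated on $Y$, so both equal $\mu$. Hence $\mu$ is ergodic.
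\end{proof}

\section{Invariant measures on the Ellis flow}\label{sec:invariance}
We begin with the criterion for arbitrary flows. We then return to tame flows, where the invariant measure can be taken to be $\mu_K$.

\subsection{Finite powers}

\begin{theorem}\label{thm:powers}
For an arbitrary flow $X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $E$ is amenable;
\item every power $X^I$ is hereditarily amenable;
\item every finite power $X^n$ is hereditarily amenable.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\rho\in\Prob_G(E)$ and $z\in Z$, then $(\ev_z)_*\rho\in\Prob_G(Z)$. So (i) implies (ii), which implies (iii).

Assume (iii). For a nonempty finite $S\subseteq X$, let $\pi_S:E\to X^S$ be the restriction map, and put
$$P_S:=\{\rho\in\Prob(E):(\pi_S)_*\rho\text{ is invariant}\}.$$
This closed set is nonempty, by (iii) for the subflow $\pi_S[E]$ and Fact~\ref{fact:measure}(1). It decreases as $S$ grows, so some $\rho$ belongs to all $P_S$. For each $g\in G$, the measures $g_*\rho$ and $\rho$ agree on continuous functions of finitely many coordinates. These functions are dense in $C(E)$ by the Stone--Weierstrass theorem. Thus $\rho$ is invariant.
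\end{proof}

\subsection{Hereditary amenability}
For the rest of the paper, $X$ is again tame.

\begin{lemma}\label{lem:idempotent}
If $\nu\in\Prob_G(X)$ and $f\in C(X)$, then $f(ux)=f(x)$ for $\nu$-almost all $x$.
\end{lemma}

\begin{proof}
Let $g\in G$. Applying $u\nu=\nu$ to the continuous function $|f_g-f|$ gives
$$\|f_g-f\|_1=\|f_{gu}-f_u\|_1.$$
Now let $g\to u$ in $E$, so that $gu\to u^2=u$. By Lemma~\ref{lem:L1}, $\|f_u-f\|_1=0$.
\end{proof}

\begin{theorem}\label{thm:hereditary}
If $X$ is hereditarily amenable, then $\mu_K$ is invariant.
\end{theorem}

\begin{proof}
Fix $g\in G$ and put $\omega:=g\mu_K$. For each $x\in X$, the subflow $\CM x$ is amenable, so $(\ev_x)_*\mu_K$ is invariant by Corollary~\ref{cor:unique}. Hence $(\ev_x)_*\omega$, which is its translate by $g$, is invariant too.

The functions $F\in C(E)$ with $F(up)=F(p)$ for $\omega$-almost all $p$ form a closed unital subalgebra. By Lemma~\ref{lem:idempotent}, it contains $f\circ\ev_x$ for all $f\in C(X)$ and $x\in X$. These functions separate points, so the subalgebra is all of $C(E)$. Thus $u\omega=\omega$. Since $ugu\in K$, Corollary~\ref{cor:action} and Proposition~\ref{prop:decompression} give
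$$g\mu_K=u(g\mu_K)=(ugu)\mu_K=\mu_K.\qedhere$$
\end{proof}

\begin{cor}\label{cor:amenability}
For tame $X$, the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is hereditarily amenable;
\item every Haar decompression is invariant;
\item $E$ is amenable;
\item $E$ is hereditarily amenable.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:hereditary} gives (i)$\Rightarrow$(ii). The implications (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(iii) are trivial. By Theorem~\ref{thm:powers}, (iii) implies both (i) and (iv).
\end{proof}

\subsection{Individual minimal ideals}

\begin{theorem}\label{thm:invariance}
The measure $\mu_K$ is invariant if and only if $\CM$ is amenable. In that case
$$\Prob_G(\CM)=\{\mu_K\},\qquad\mu_K\in\Erg_G(E),\qquad\supp(\mu_K)=\CM=\overline K.$$
Every ergodic measure on $E$ is the Haar decompression of an Ellis group in an amenable minimal left ideal.
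\end{theorem}

\begin{proof}
We know that $\supp(\mu_K)\subseteq\overline K\subseteq\CM$. So if $\mu_K$ is invariant, then $\CM$ is amenable. Conversely, let $\CM$ be amenable. Corollary~\ref{cor:unique}, with $Z=E$ and $z=\id_X$, gives $\Prob_G(\CM)=\{\mu_K\}$. By Corollary~\ref{cor:bijection}, $\mu_K$ is ergodic with support $\CM$, which forces $\overline K=\CM$.

Finally, the support of any $\mu\in\Erg_G(E)$ is an amenable minimal left ideal, by Proposition~\ref{prop:support}. Apply the first part to this ideal.
\end{proof}

\section{Transfer and realization of ergodic measures}\label{sec:transfer}
It remains to read Corollaries~\ref{cor:unique} and~\ref{cor:bijection} in the original flow.

\begin{cor}\label{cor:transfer}
If $X$ is tame and hereditarily amenable, then $(\ev_x)_*\mu_K\in\Erg_G(X)$ for every $x\in X$ and every Ellis group $K$.
\end{cor}

\begin{proof}
This measure is the unique invariant measure of the amenable minimal subflow $\CM x$, so it is ergodic.
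\end{proof}

\begin{cor}\label{cor:realization}
Let $X$ be tame, let $\overline{Gx_0}=X$, and let $\mu\in\Erg_G(X)$. Then $\mu=(\ev_{x_0})_*\mu_K$ for some Ellis group $K$.
\end{cor}

\begin{proof}
The subflow $Y:=\supp(\mu)$ is minimal. Since $\ev_{x_0}$ is onto, $\ev_{x_0}^{-1}[Y]$ is a subflow of $E$. Choose $\CM$ inside it. Then $\CM x_0=Y$, and Corollary~\ref{cor:unique} applies to any Ellis group $K\subseteq\CM$.
\end{proof}

\end{document}
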